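# A short proof of the quiver classification of ideals of noncommutative Kleinian singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rank one projective modules over a generic noncommutative deformation of a Kleinian singularity are classified by Nakajima quiver varieties. For cyclic groups, Eshmatov proved a refined form of this theorem, with DG-models, equivariance under automorphisms and an explicit formula for the modules. We give a short proof of all these statements. Existence and uniqueness of models each follow by lowering the degree of an error term, using only the Koszul complex of $\mathbb C[x,y]$. Apart from the explicit formula, the proof applies to every finite subgroup of $SL_2(\mathbb C)$.

## 1. Introduction

### 1.1. Definitions

All modules are right modules. Let $E=\mathbb Cx\oplus\mathbb Cy$, let $\Gamma\subset SL(E)$ be finite, and let $\tau\in Z(\mathbb C\Gamma)$. Put
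$$R=\mathbb C\langle x,y\rangle\rtimes\Gamma,\qquad \rho=yx-xy+\tau,\qquad B=R/R\rho R,\qquad \mathcal O=eBe,$$
where $e=|\Gamma|^{-1}\sum_{g}g$. The element $\rho$ commutes with $\Gamma$.

We assume that $\tau$ is *generic* in the sense of [CBH]: it lies on no root hyperplane of the affine root system attached to $\Gamma$.

The *rank* of a finitely generated $B$-module $M$ is the rank of $Me$ over the Noetherian domain $\mathcal O$. Let $\mathcal R$ be the set of isomorphism classes of finitely generated projective $B$-modules of rank one. The functor $M\mapsto Me$ identifies $\mathcal R$ with the set of isomorphism classes of nonzero right ideals of $\mathcal O$.

A **datum** $(W,U,i,j)$ consists of a one-dimensional $\Gamma$-module $W$, a finite-dimensional $R$-module $U$, and $\Gamma$-maps $i:W\to U$ and $j:U\to W$, such that
$$U=i(W)R,\qquad u\rho=ij(u)\quad(u\in U).$$
If $X,Y,T$ are the operators by which $x,y,\tau$ act on $U$, the second condition reads $XY-YX+T=ij$. Thus the isomorphism classes of data with given $\Gamma$-modules $U,W$ are the points of the Nakajima variety $\mathfrak M(U,W)$. Let $\mathfrak M$ be the disjoint union of these varieties.

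Let $M$ be a finitely generated $B$-module of positive rank. A **model** of $M$ is an $R$-module $L\supset M$, with a one-dimensional $\Gamma$-submodule $W\subset L$, such that
$$\dim L/M<\infty,\qquad L=WR,\qquad L\rho\subset W. \tag{1}$$
An isomorphism of models is an isomorphism of $R$-modules that matches the subspaces $M$ and the subspaces $W$.

These are the DG-models of [E]. There one regards the complex $L\to L/M$ as a module over the DG algebra $R\rho R\hookrightarrow R$. This adds no structure: the Leibniz rule forces an element $c$ of degree $-1$ to act, up to sign, by the well-defined map $v+M\mapsto vc$. The three axioms of [E] are the conditions (1).

Every model has a datum. Take $U=L/M$, let $i$ be the restriction of the projection to $W$, and put $j(v+M)=v\rho$.

*Example.* Let $\Gamma=1$, $\tau=1$ and $M=x^2B+(xy+1)B$. Adjoin a vector $w$ with $wx=x^2$ and $wy=xy+1$. Then $w\rho=w$, so $M\oplus\mathbb Cw$ is a model. Its datum has $U=\mathbb C$, $X=Y=0$ and $ij=1$.

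Finally, let $G$ be the group of algebra automorphisms of $R$ that fix $xy-yx$ and every element of $\Gamma$. An element $\sigma\in G$ twists an $R$-module by letting $r\in R$ act as $\sigma^{-1}(r)$. This defines actions of $G$ on $\mathcal R$ and on $\mathfrak M$.

### 1.2. The theorem

We identify $K_0(\mathbb C\Gamma)$ with $K_0(B)$ by induction; see §2.

**Theorem.**

**(a)** *Sending a model to its module $M$, or to its datum, gives bijections*
$$\mathcal R\ \xleftarrow{\ \sim\ }\ \{\text{models}\}/\!\cong\ \xrightarrow{\ \sim\ }\ \mathfrak M .$$
*Write $\Omega:\mathfrak M\to\mathcal R$ for the resulting bijection.*

**(b)** *The module attached to $(W,U,i,j)$ has class $[W]+[U]([E]-2)$. Suppose that $V$ is a finite-dimensional $\Gamma$-module not containing $\mathbb C\Gamma$. Then $\Omega$ restricts to a bijection*
$$\bigsqcup_{k\ge0}\mathfrak M(V\oplus\mathbb C\Gamma^{\oplus k},W)\ \xrightarrow{\ \sim\ }\ \{M\in\mathcal R:\ [M]=[W]+[V]([E]-2)\}.$$

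**(c)** *Twisting by $G$ preserves models, and the bijections in* (a) *are $G$-equivariant.*

**(d)** *Let $\Gamma$ be cyclic, with eigenvectors $x,y$. Identify $W$ with $\mathbb Cw$ for an idempotent $w\in\mathbb C\Gamma$. Choose a basis of $U$, so that $i$ is a column and $j$ is a row. Then $\Omega(W,U,i,j)$ is the class of the fractional ideal*
$$w\det(Y-y)\,B+w\,\kappa\det(X-x)\,B,\qquad \kappa=1-j(Y-y)^{-1}(X-x)^{-1}i,$$
*in the classical quotient ring of $B$.*

For cyclic $\Gamma$, this comprises Theorems 2–6 of [E] (arXiv numbering) and their refinement by classes in $K_0$.

### 1.3. Earlier proofs and what is new

For the Weyl algebra ($\Gamma=1$), the equivariant bijection is due to Berest and Wilson [BW1], who used the adelic Grassmannian. The proofs in [BW2] and in Van den Bergh's appendix to it use noncommutative projective planes. Ben-Zvi and Nevins [BN] treat differential operators on curves by Koszul duality.

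For general $\Gamma$, Baranovsky, Ginzburg and Kuznetsov [BGK] constructed a bijection as in (b), proving a conjecture of Crawley-Boevey and Holland. They use sheaves on a noncommutative $\mathbb P^2$, Serre duality, the Beilinson spectral sequence and monads. They do not treat equivariance or the formula in (d).

The most elementary earlier proof I know is that of Berest and Chalykh [BC] for $\Gamma=1$, extended to cyclic groups by Eshmatov [E]. It constructs a model by comparing two distinguished fractional ideals inside iterated localizations. It obtains uniqueness and the formula from injective resolutions and $A_\infty$-morphisms. The later paper [BCE] describes $\Omega$ by a functor, but relies on the earlier work for bijectivity. It announces the noncyclic case without giving details.

The contribution of the present paper is the proof. It has three new steps.

1. Existence and uniqueness of models are proved by two short descents on degree (§4). These replace the main machinery of the earlier proofs.
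2. One rank count shows that a datum gives a projective module of rank one and computes its class (§3).
3. The formula is read off from one explicit $R$-module (§6). It is not needed for the classification.

The idea of a model, its presentation by generators and relations, and the formula itself come from [BC, E]. The normalization of the filtration in Proposition 3 comes from [BW2, E].

## 2. Background

Put $S=\mathbb C[x,y]$, and filter $R$ and $B$ by $\deg x=\deg y=1$, $\deg\Gamma=0$. Besides textbook algebra, we use the following facts about the rings, all of which are also inputs to [E].

* **(F1)** We have $\operatorname{gr}B=S\rtimes\Gamma$ and $\operatorname{gr}\mathcal O=S^\Gamma$. Hence $B$ is prime Noetherian and $\mathcal O$ is a Noetherian domain [CBH].
* **(F2)** For generic $\tau$, the ring $\mathcal O$ is hereditary, $B$ has no nonzero finite-dimensional modules, and $BeB=B$. In particular, $N\mapsto Ne$ is a Morita equivalence ([CBH], see Theorem 0.4).
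* **(F3)** Induction gives an isomorphism $K_0(\mathbb C\Gamma)\cong K_0(B)$ [Q, §6, Theorem 7]. This is needed only for (b).

The group $\Gamma$ acts on $E$ on the right by $z\mapsto g^{-1}zg$. An $R$-module is the same as a $\Gamma$-module $L$ with an arbitrary $\Gamma$-map $L\otimes E\to L$. For a finite-dimensional $\Gamma$-module $V$, we write $V_R=V\otimes_{\mathbb C\Gamma}R$ and $V_B=V\otimes_{\mathbb C\Gamma}B$.

**Rank.** If $N$ is a finitely generated $B$-module with a good filtration, then
$$\operatorname{rk}N=\operatorname{rank}_S\operatorname{gr}N. \tag{2}$$
Indeed, the right side equals $\lim 2\dim N_d/d^2$, so it is independent of the good filtration and additive in short exact sequences. The left side is also additive. Both sides are $1$ on $eB$ and $0$ on its proper quotients, because $\mathcal O$ and $S\cong\operatorname{gr}(eB)$ are Noetherian domains. Since $BeB=B$, every $N$ is a finite iterated extension of quotients of $eB$. This proves (2).

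In particular, $\operatorname{rk}V_B=\dim V$, and every nonzero submodule of $V_B$ has positive rank.

**The Koszul complex.** Let $\dim W=1$ and $P=W\otimes S=\bigoplus_{d\ge0}P_d$, with $P_{-1}=0$. For $d\ge0$ there is an exact sequence
$$0\to P_{d-1}\xrightarrow{\ h\,\mapsto\,(z\mapsto hz)\ }\operatorname{Hom}(E,P_d)\xrightarrow{\ a\,\mapsto\, a(y)x-a(x)y\ }P_{d+1}\to0. \tag{3}$$
Exactness says that forms of positive degree lie in $(x,y)$, and that $a(y)x=a(x)y$ forces $a(x)=hx$ and $a(y)=hy$ for a unique $h$. The maps are $\Gamma$-linear because $\Gamma\subset SL(E)$. By Maschke's theorem, (3) remains exact after applying $\operatorname{Hom}_\Gamma(N,-)$ for any $\Gamma$-module $N$.

## 3. Models and data

We filter a model by $L_d=WR_{\le d}$. Thus $L_{-1}=0$, $L_0=W$, and $L_{d+1}=L_d+L_dE$ for $d\ge0$.

**Lemma 1.** *If $L$ is a model of $M$, then $\operatorname{gr}L=W\otimes S$, and $M$ is projective of rank one.*

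*Proof.* For $v\in L_d$ we have $v(yx-xy)=v\rho-v\tau\in L_d$. So $x$ and $y$ commute on $\operatorname{gr}L$, which is therefore a quotient of $W\otimes S$. Its submodule $\operatorname{gr}M$ is finitely generated and has positive $S$-rank by (2). Proper quotients of $W\otimes S$ have rank zero, so $\operatorname{gr}L=W\otimes S$.

By (2), every nonzero submodule of $M$ now has rank one. Hence $Me$ is torsion-free of rank one, and so is isomorphic to a right ideal of $\mathcal O$. By (F2), $M$ is projective. ∎

**Proposition 2.** *Every datum $(W,U,i,j)$ comes from a model, unique up to isomorphism. Its module $M$ has class $[W]+[U]([E]-2)$.*

*Proof.* Extend $i$ to a surjective $R$-map $\pi:W_R\to U$, and let $K=\ker\pi$. Define a $\Gamma$-map
$$\delta:W_R\to W_R,\qquad \delta(v)=v\rho-j\pi(v),$$
where $W$ is viewed as a subspace of $W_R$. The equation $u\rho=ij(u)$ says that $\delta$ takes values in $K$. Put
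$$J=\delta(W_R)R,\qquad L=W_R/J,\qquad M=K/J.$$
Let $\bar K=K/K\rho R=K\otimes_RB$. For $v\in K$ we have $\delta(v)=v\rho$. Hence $K\rho R\subset J$, and $\delta$ induces a $\Gamma$-map $U\to\bar K$. We obtain an exact sequence of $B$-modules
$$U_B\to\bar K\to M\to0. \tag{4}$$

To compute $\bar K$, use the standard resolution
$$0\to(U\otimes E)_R\to U_R\to U\to0,\qquad u\otimes z\otimes r\mapsto u\otimes zr-uz\otimes r.$$
It is exact because, by comparison of leading terms, the first map is injective with image complementary to $U\otimes1$. Schanuel's lemma gives $K\oplus U_R\cong W_R\oplus(U\otimes E)_R$. Therefore
$$\bar K\oplus U_B\cong W_B\oplus(U\otimes E)_B. \tag{5}$$

Thus $\bar K$ is finitely generated of rank $1+\dim U$. By (4), $M$ is finitely generated of rank at least one. In particular $L\ne0$, so its generating line $W$ embeds in $L$. By construction $L/M=U$, and $v\rho=j\pi(v)$ in $L$. Hence $L$ is a model with the given datum.

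By Lemma 1, $M$ is projective of rank exactly one. The kernel of the first map in (4) then has rank zero, so it vanishes. Now (4) and (5) give
$$[M]=[\bar K]-[U]=[W]+[U]([E]-2).$$

Let $L'$ be another model with the same datum. The natural surjection $W_R\to L'$ lifts $\pi$, so it kills $J$. The induced map $L\to L'$ is the identity on $W$ and on $U$. By Lemma 1 it is an isomorphism on associated graded modules. It is therefore an isomorphism of models. ∎

## 4. Every rank one projective module has a unique model

For existence, we adjoin the finitely many leading terms missing from $M$. We then correct the action of $x$ and $y$ until $\rho$ takes values in degree zero.

**Proposition 3.** *Every finitely generated projective $B$-module $M$ of rank one has a model.*

*Proof.* Since $Me$ is isomorphic to a right ideal of $\mathcal O$, we may assume that $M\subset eB$. For the induced filtration, $\operatorname{gr}M$ is a nonzero homogeneous $\Gamma$-stable ideal of $S$. The greatest common divisor $c$ of its elements is homogeneous and spans a $\Gamma$-stable line $W$. The ideal $c^{-1}\operatorname{gr}M$ lies in no prime of height one, so it has finite codimension in $S$. After shifting degrees by $\deg c$, we therefore have a graded inclusion of finite codimension
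$$\operatorname{gr}M\subset P=W\otimes S.$$

Let $L$ be the $\Gamma$-module $P$, filtered by $L_k=P_0\oplus\dots\oplus P_k$. Split the filtration of $M$ as a $\Gamma$-module. This identifies $M$ with $\operatorname{gr}M\subset L$.

Write $v\cdot z$ for the polynomial product in $P$. Call an $R$-module structure on $L$ *admissible* if it extends the given actions of $\Gamma$ on $L$ and of $B$ on $M$, and satisfies
$$vz-v\cdot z\in L_k\qquad(k\ge0,\ v\in L_k,\ z\in E). \tag{6}$$
Admissible structures exist. Indeed, (6) already holds on $M$, and we may set $vz=v\cdot z$ on a graded $\Gamma$-complement to $M$.

For any admissible structure, (6) gives $L=WR$ and $L_{k-1}\rho\subset L_k$. Also, $L\rho$ is finite-dimensional, because $M\rho=0$. It therefore suffices to prove the following claim.

*If $L\rho\subset L_{d+1}$ for some admissible structure and some $d\ge0$, then another admissible structure has $L\rho\subset L_d$.*

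Put $N=L/(M+L_{d-1})$. The element $\rho$ induces a $\Gamma$-map $N\to L_{d+1}/L_d=P_{d+1}$. By surjectivity in (3), there is a $\Gamma$-map $a:N\otimes E\to P_d\subset L$ such that
$$v\rho\equiv a(v,y)x-a(v,x)y\pmod{L_d}\qquad(v\in L).$$
Define a new action by
$$v*z=vz-a(v,z).$$
It is admissible, because $a(v,z)$ lies in $L_d$ and vanishes for $v\in M+L_{d-1}$. Expanding $(v*y)*x-(v*x)*y+v\tau$ gives
$$v*\rho=\bigl(v\rho-a(v,y)x+a(v,x)y\bigr)-a(v*y,x)+a(v*x,y).$$
All three terms lie in $L_d$, which proves the claim.

After finitely many steps we have $L\rho\subset L_0=W$, and $L$ is a model. ∎

For uniqueness, we correct a linear map in the same way, using exactness in the middle of (3).

**Proposition 4.** *Let $L$ and $L'$ be models of $M$ and $M'$, with generating lines $W$ and $W'$. Every isomorphism $f:M\to M'$ extends to an isomorphism of models.*

*Proof.* Put $U=L/M$. By Maschke's theorem, $f$ has a $\Gamma$-linear extension $\phi:L\to L'$. Its *defect*
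$$a(v,z)=\phi(vz)-\phi(v)z\qquad(v\in L,\ z\in E)$$
vanishes for $v\in M$. So it is a $\Gamma$-map $U\otimes E\to L'$, and its image lies in $L'_d$ for some $d\ge-1$. Choose $\phi$ with $d$ as small as possible.

*Step 1: $\phi(W)\not\subset L'_d$.* If $d=-1$, then $\phi$ is $R$-linear and nonzero. It cannot kill the generating line $W$.

Now let $d\ge0$, and suppose that $\phi(W)\subset L'_d$. The definition of $a$ gives
$$\phi(v\rho)-\phi(v)\rho=a(v,y)x-a(v,x)y+a(vy,x)-a(vx,y).$$
The left side lies in $\phi(W)+W'\subset L'_d$. The last two terms also lie in $L'_d$. Hence
$$a(v,y)x-a(v,x)y\in L'_d.$$
By Lemma 1 we may apply (3) to $\operatorname{gr}L'$. Lifting the resulting map $U\to\operatorname{gr}_{d-1}L'$, we get a $\Gamma$-map $h:U\to L'_{d-1}$ with
$$a(v,z)\equiv h(v)z\pmod{L'_{d-1}}.$$
View $h$ as a map on $L$ that vanishes on $M$. Then $\phi+h$ extends $f$, and its defect is
$$a(v,z)-h(v)z+h(vz)\in L'_{d-1}.$$
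This contradicts the minimality of $d$.

*Step 2: $\phi$ is an isomorphism of models.* Let $w$ span $W$, and let $s$ be the filtration degree of $\phi(w)$. By Step 1, $s>d$. The identity $\phi(vz)=\phi(v)z+a(v,z)$ shows by induction that $\phi(L_k)\subset L'_{k+s}$. It also shows that the induced map of degree $s$,
$$\operatorname{gr}\phi:W\otimes S\to W'\otimes S,$$
is $S$-linear. This map is multiplication by a nonzero form of degree $s$, so it is injective. Its image is therefore $\operatorname{gr}(\phi(L))$.

But $\phi(L)\supset M'$ has finite codimension in $L'$, whereas a form of positive degree generates an ideal of infinite codimension in $S$. Hence $s=0$ and $d=-1$. Thus $\phi$ is $R$-linear, $\phi(W)=W'$, and $\operatorname{gr}\phi$ is bijective. So $\phi$ is an isomorphism of models. ∎

## 5. Proof of (a), (b) and (c)

**(a)** Proposition 2 gives the bijection between models and data. The map from models to $\mathcal R$ is well defined by Lemma 1, surjective by Proposition 3, and injective by Proposition 4.

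**(b)** The class was computed in Proposition 2. Since $[\mathbb C\Gamma]([E]-2)=0$, the union in (b) maps into the stated subset of $\mathcal R$.

Conversely, suppose that a datum $(W',U,i,j)$ satisfies
$$[W']+[U]([E]-2)=[W]+[V]([E]-2).$$
The determinant homomorphism $K_0(\mathbb C\Gamma)\to\operatorname{Hom}(\Gamma,\mathbb C^\times)$ kills every multiple of $[E]-2$, because $\det(U\otimes E)=(\det U)^2$. Hence $W'\cong W$, and $([U]-[V])([E]-2)=0$.

No element of $\Gamma\setminus\{1\}$ has trace $2$ on $E$. So the character of $[U]-[V]$ vanishes off the identity, and $[U]-[V]=k[\mathbb C\Gamma]$. Here $k$ is an integer, being the multiplicity of the trivial character. Since $V$ does not contain $\mathbb C\Gamma$, we have $k\ge0$.

**(c)** An element of $G$ fixes $\Gamma$ and $\rho$. Twisting a model by it therefore preserves the conditions (1). It twists the modules $M$ and $U=L/M$, and leaves $W$, $i$ and $j$ unchanged. This is the asserted equivariance. ∎

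## 6. Proof of (d)

Let $Q$ be the classical quotient ring of $B$, which exists by (F1) and Goldie's theorem. Nonzero polynomials in $x$ alone or in $y$ alone have regular leading terms in $\operatorname{gr}B$. Hence $Q$ contains $\mathbb C(x)$ and $\mathbb C(y)$.

We construct the model of the datum inside $U\oplus wQ$. Regard elements of $U$ as columns, and put
$$\theta(u)=w\,j(Y-y)^{-1}u\in wQ.$$
Let $\Gamma$ act diagonally on $U\oplus wQ$, and define
$$(u,f)x=(Xu,\ fx+\theta(u)),\qquad (u,f)y=(Yu,\ fy). \tag{7}$$

To see that this is an $R$-module, fix $g\in\Gamma$ and let $\gamma$ be its matrix on $U$. There are scalars $\chi,\psi$ with $xg=\chi gx$, $yg=\chi^{-1}gy$ and $wg=\psi w$. Then $Y\gamma=\chi\gamma Y$ and $j\gamma=\psi j$, so
$$\theta(u)g=\psi\,wj(Y-\chi^{-1}y)^{-1}u=\chi\psi\,wj(\chi Y-y)^{-1}u=\chi\,\theta(ug).$$
This is exactly the compatibility of (7) with $\Gamma$.

The vector $\xi=(i,w)$ spans a copy of $W$. Since $\theta(Yu)-\theta(u)y=(ju)w$, formula (7) gives
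$$(u,f)\rho=\bigl(iju,\ \theta(Yu)-\theta(u)y\bigr)=(ju)\,\xi. \tag{8}$$
Put $L=\xi R$. The projection $L\to U$ is surjective, and its kernel $M$ is a $B$-submodule of $wQ$.

Let $n=\dim U$, $p(t)=\det(X-t)$ and $q(t)=\det(Y-t)$. Induction on $k$ gives
$$\xi x^k=\Bigl(X^ki,\ \ wx^k+wj(Y-y)^{-1}(X-x)^{-1}(X^k-x^k)\,i\Bigr).$$
By Cayley–Hamilton, $p(X)=q(Y)=0$. Therefore
$$\xi p(x)=(0,\ w\kappa p(x)),\qquad \xi q(y)=(0,\ wq(y)).$$

Let $M'\subset M$ be the submodule generated by these two vectors. Filter $L/M'$ by the images of $\xi R_{\le d}$. By (8), as in Lemma 1, its associated graded module is a cyclic $S$-module. The generator is killed by $x^n$ and $y^n$, so $L/M'$ is finite-dimensional. Thus $M/M'$ is a finite-dimensional $B$-module, and it vanishes by (F2). We conclude that
$$M=wq(y)B+w\kappa p(x)B.$$

This module is finitely generated. It has positive rank because it contains the nonzero submodule $wq(y)B$ of $wB\cong W_B$. By (8), $L$ is a model of $M$ with datum $(W,U,i,j)$. Hence $M$ represents $\Omega(W,U,i,j)$. ∎
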